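# Regularized zero-forcing is optimal among all linear one-bit precoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Ma, Liu and Swindlehurst computed the limiting symbol error probability (SEP) of linear one-bit precoding over Rayleigh channels, for precoders that share their singular vectors with the channel. They also showed that regularized zero-forcing (RZF) is best in that class. We remove the singular-vector restriction from both results. First, we prove an SEP formula for every deterministic channel and precoder with bounded operator norms and small entries. Second, for i.i.d. channels with finite fourth moment, we prove that RZF asymptotically minimizes the SEP among all linear, widely linear and dithered one-bit precoders. The second result places no condition on the precoding matrix.

## 1. Introduction

### 1.1 Model

A base station with $N$ antennas sends QPSK symbols to $K$ users. We write the model of [1] in real coordinates, scaled by $\sqrt2$. With $m=2K$ and $n=2N$,
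$$y=Hx(s)+\sigma w .$$
Here $H\in\mathbb R^{m\times n}$, the data $s$ are uniform on $\{\pm1\}^m$, the noise $w\sim\mathcal N(0,I_m)$ is independent of $s$, and $x(s)\in\{\pm1\}^n$.

The subscript $[k]$ selects rows $2k-1$ and $2k$. Nearest-neighbour detection has error probability
$$\mathrm{SEP}_k(H,x)=\mathbb P_{s,w}\big(\operatorname{sgn}y_{[k]}\ne s_{[k]}\big),$$
where $\operatorname{sgn}0=1$. This probability is conditional on $H$.

A **threshold precoder** is a map $x(s)=\operatorname{sgn}(Ps+\theta)$, with arbitrary $P\in\mathbb R^{n\times m}$ and $\theta\in\mathbb R^n$. This includes all complex-linear and widely linear one-bit precoders. It includes dithered precoders after conditioning on the dither.

An **i.i.d. channel** is the real representation of a complex $K\times N$ matrix whose real and imaginary parts are independent copies of $X/\sqrt n$, where
$$\mathbb EX=0,\qquad \mathbb EX^2=1,\qquad \mathbb EX^4<\infty,\qquad N/K\to\gamma\in(1,\infty).$$
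Gaussian $X$ gives Rayleigh fading. We write $\phi,\Phi$ for the standard normal density and distribution function, and put
$$\kappa=\frac\pi2(1+\sigma^2)-1>\frac12 .$$

### 1.2 Previous results

If the complex channel has singular value decomposition $UDV^*$, call $P_f=Vf(D)^{\mathsf T}U^*$ a *spectral precoder*. For Rayleigh fading and positive continuous $f$, Theorem 1 of [1] states that
$$\mathbb E_H\,\mathrm{SEP}_k\to1-\Phi\big(\sqrt{\mathrm{SNR}_f}\big)^2,\qquad
\mathrm{SNR}_f=\frac{(\mathbb E[df(d)])^2}{\operatorname{Var}[df(d)]+(\kappa/\gamma)\,\mathbb Ef(d)^2}.\tag{1}$$
Here $d^2$ has the Marchenko–Pastur law with ratio $1/\gamma$. Theorem 2 of [1] shows that $f(d)=d/(d^2+\kappa/\gamma)$, which is RZF, maximizes $\mathrm{SNR}_f$.

The journal version [2] treats general quantizers and constellations. Zhang and Xu [3] give finite-size error bounds. Both works concern spectral precoders and rely on Haar-distributed singular vectors. The papers [4,5] analyze particular nonlinear precoders.

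For general $H$ and $P$, the usual SEP prediction treats the Bussgang distortion heuristically as independent Gaussian noise [6]. Related central limit theorems for random features, such as [7], use Gaussian inputs and nearly orthogonal rows. Higher-rank precoders [8] and dithering [9] have been proposed to improve on standard linear precoders. I know of no earlier sharp converse that covers them.

### 1.3 New results

Rescaling a row of $P$ by a positive factor does not change $\operatorname{sgn}(Ps)$, so the first theorem normalizes the rows.

**Theorem 1 (SEP for fixed channels and precoders).** Fix $L\ge1$ and $\sigma>0$. There is a function $\epsilon(\eta)$, tending to $0$ as $\eta\to0$, with the following property. Suppose that $P$ has unit rows, that $\|H\|,\|P\|\le L$, and that all entries of $H$ and $P$ have modulus at most $\eta$. Then
$$\frac1K\sum_k\big|\mathrm{SEP}_k(H,\operatorname{sgn}(P\,\cdot))-\mathrm{SEP}^{\rm G}_k\big|\le\epsilon(\eta),$$
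where $\mathrm{SEP}^{\rm G}_k$ is the error probability in the linear model
$$y^{\rm G}=\sqrt{2/\pi}\,HPs+H\xi+\sigma w,\qquad
\xi\sim\mathcal N\Big(0,\tfrac2\pi\big(\arcsin[PP^{\mathsf T}]-PP^{\mathsf T}\big)\Big).$$
The arcsine acts entrywise, and $\xi$ is independent of $(s,w)$.

No randomness or orthogonality is assumed, and $P$ may depend on $H$ in any way. The theorem gives (1) in a stronger form.

**Corollary 2.** For every i.i.d. channel, every $\sigma\ge0$ and every positive continuous $f$, the spectral precoder $P_f$ satisfies
$$\frac1K\sum_k\Big|\mathrm{SEP}_k-1+\Phi\big(\sqrt{\mathrm{SNR}_f}\big)^2\Big|\to0\quad\text{in probability}.$$

The main result is the following.

**Theorem 3 (optimum over all linear precoders).** For every i.i.d. channel and every $\sigma\ge0$,
$$\inf_{P,\theta}\ \frac1K\sum_k\mathrm{SEP}_k\big(H,\operatorname{sgn}(P\,\cdot+\theta)\big)\ \longrightarrow\ 1-\Phi(\sqrt{z_*})^2\quad\text{in probability},$$
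where $z_*>0$ is the solution of
$$\kappa z+\frac z{1+z}=\gamma .\tag{2}$$
The infimum is taken after $H$ is revealed. RZF with regularization $\kappa/\gamma$ attains the limit.

Thus power allocation, user selection, sparse or low-rank modifications, widely linear processing and dithering give no asymptotic gain in average SEP.

The results concern one-bit converters and QPSK, as in [1]. We do not treat the other quantizers and constellations of [2], and we claim no convergence rates.

Section 3 proves Gaussian equivalence for a class of smooth precoders and deduces Theorem 1. Section 4 shows that every threshold precoder is close to a mixture of smooth ones. Sections 5–7 bound the performance of the resulting linear models.

## 2. Conventions

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. Put $\|S\|_{\rm row}=\max_i\sum_j|S_{ij}|$. For a random vector, put $\|Y\|_*=(\mathbb E|Y|^2/n)^{1/2}$. The imaginary unit is $\iota$, and $Z$ is a standard normal variable.

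We use the Berry–Esseen theorem, Gaussian concentration, and two standard facts about i.i.d. channels [10]. The spectral distribution of $HH^{\mathsf T}$ converges to the Marchenko–Pastur law. Its extreme eigenvalues converge in probability to $(1\pm\gamma^{-1/2})^2$ (the Bai–Yin theorem).

Until Section 7.3 we assume $\sigma>0$. If $Y$ is a noiseless received vector, the success probability of user $k$ is
$$\pi_k(s,Y)=\mathbb E\prod_{j\in\{2k-1,2k\}}\Phi(s_jY_j/\sigma).$$
Let $\bar\pi$ be its average over $k$. The integrand has bounded derivatives in $Y$. This gives three estimates, with constants depending only on $\sigma$ and an upper bound for $n/m$.

* **(S1)** For any coupling, $K^{-1}\sum_k|\pi_k(s,Y)-\pi_k(s',Y')|\le C(\|s-s'\|_*+\|Y-Y'\|_*)$.
* **(S2)** Changing the covariance of an independent Gaussian summand of $Y_{[k]}$ from $\Sigma$ to $\Sigma'$ changes $\pi_k$ by at most $C\|\Sigma-\Sigma'\|$. This is Gaussian interpolation.
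* **(S3)** Replacing an independent summand $\sum_je_js_j$ of $Y_{[k]}$ by a Gaussian with the same covariance changes $\pi_k$ by at most $C\sum_j|e_j|^3$. This is Lindeberg replacement.

## 3. Gaussian equivalence on the cube

Let $\mathcal T_L$ be the set of maps $x:\{\pm1\}^m\to[-1,1]^n$ of the form
$$x_i(s)=\sum_{\nu\le L}c_{i\nu}\exp\big(\iota(A_\nu s)_i\big),\qquad |c_{i\nu}|\le1,\quad A_\nu\in\mathbb R^{n\times m},\quad\|A_\nu\|\le L.$$
For such a map, define
$$\mu=\mathbb Ex,\qquad B=\mathbb E[xs^{\mathsf T}],\qquad r=x-\mu-Bs,\qquad\Omega=\mathbb E[rr^{\mathsf T}].$$
The next proof follows the method of second-order Poincaré inequalities [11], in the discrete calculus of [12].

**Lemma 4.** There is $C=C(L)$ such that every $x\in\mathcal T_L$ satisfies $\|B\|\le C$ and $\|\Omega\|_{\rm row}\le C$. Moreover, for all $h\in\mathbb R^n$ and $\ell\in\mathbb R^m$,
$$\Big|\mathbb Ee^{\iota\langle h,r\rangle+\iota\langle\ell,s\rangle}-e^{-h^{\mathsf T}\Omega h/2}\,\mathbb Ee^{\iota\langle\ell,s\rangle}\Big|\le C\|h\|_\infty(1+|h|+|\ell|)^2.\tag{3}$$

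*Proof.* Let $D_jF=\frac12(F|_{s_j=1}-F|_{s_j=-1})$. We use the Poincaré inequality $\operatorname{Var}F\le\mathbb E|DF|^2$.

*Derivative bounds.* Let $e_i=\exp(\iota(As)_i)$ with $\|A\|\le L$. Then
$$D_je_i=e_iM_{ij},\qquad M_{ij}=\tfrac{s_j}2\big(1-e^{-2\iota s_jA_{ij}}\big),\qquad|M_{ij}-\iota A_{ij}|\le A_{ij}^2.$$
The matrix $(A_{ij}^2)$ has row and column sums at most $L^2$. Hence $\|M\|\le L+L^2$. Since $B_{ij}=\mathbb ED_jx_i$, we get $\|B\|\le C$.

The entry $M_{ij}$ depends only on $s_j$. So $D_lD_je_i=e_iM_{il}M_{ij}$ for $l\ne j$, while $D_jD_j=0$. The discrete Hessian of $\sum_ih_ic_ie_i$ is therefore $M^{\mathsf T}\operatorname{diag}(h_ic_ie_i)M$ with its diagonal deleted.

Put $F=\langle h,r\rangle$, $v=DF$ and $\eta=\|h\|_\infty$. We have $\mathbb Ev=0$ and, at every point of the cube,
$$|v|\le C|h|,\qquad\|Dv\|\le C\eta,\qquad\|Dv\|_F\le C|h|.\tag{4}$$
Let $T_\rho$ be the noise operator, the averaging operator that multiplies Walsh functions of degree $d$ by $\rho^d$. Put $\zeta=\int_0^1T_\rho v\,d\rho$. Since $D_lT_\rho=\rho T_\rho D_l$, the vector $\zeta$ also has mean zero and satisfies (4). Walsh expansion gives, for every function $G$,
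$$\mathbb E[FG]=\mathbb E\langle\zeta,DG\rangle.\tag{5}$$
In particular, $\mathbb E\langle\zeta,v\rangle=\tau^2:=h^{\mathsf T}\Omega h$.

*Fluctuation bounds.* The Poincaré inequality gives $\mathbb E|\zeta_j|\le C\eta$ and $\mathbb E|\langle\zeta,\ell\rangle|\le C\eta|\ell|$. The product rule reads
$$D_l\langle\zeta,v\rangle=\langle D_l\zeta,v\rangle+\langle\zeta,D_lv\rangle-2s_l\langle D_l\zeta,D_lv\rangle.$$
It implies
$$|D\langle\zeta,v\rangle|\le\|D\zeta\|\,|v|+\|Dv\|\,|\zeta|+2\|D\zeta\|\,\|Dv\|_F\le C\eta|h|.$$
Hence $\mathbb E|\langle\zeta,v\rangle-\tau^2|\le C\eta|h|$.

Also $\operatorname{Var}(v_j^2)\le4\,\mathbb E[v_j^2|Dv_j|^2]$ and $\mathbb Ev_j^2\le C\eta^2$, so $\mathbb Ev_j^4\le C\eta^2\,\mathbb Ev_j^2$. By Hölder's inequality and the contractivity of $T_\rho$,
$$\sum_j\mathbb E|\zeta_j|v_j^2\le\sum_j\mathbb E|v_j|^3\le C\eta\sum_j\mathbb Ev_j^2\le C\eta|h|^2.$$

*Characteristic function.* For $t\in[0,1]$, let $G=\exp(\iota tF+\iota\langle\ell,s\rangle)$. Then
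$$D_jG=G\big[\iota(tv_j+\ell_j)+O(t^2v_j^2+\ell_j^2)\big].$$
Substituting in (5) and using the fluctuation bounds gives
$$\big|\mathbb E[FG]-\iota t\tau^2\,\mathbb EG\big|\le C\eta(1+t|h|+|\ell|)^2.\tag{6}$$
Thus $\chi(t)=\mathbb EG$ satisfies $\chi'=-t\tau^2\chi$ up to this error. Integrating gives (3).

Finally, take $t=0$ in (6) and let $\ell$ be row $i$ of $A_\nu$. Summing over $\nu$ gives $|\mathbb E[Fx_i]|\le C\|h\|_\infty$. Since $F$ is orthogonal to affine functions, $\mathbb E[Fx_i]=(\Omega h)_i$. The bound holds for all $h$, so $\|\Omega\|_{\rm row}\le C$. ∎

**Proposition 5.** Let $x\in\mathcal T_L$, $\|H\|\le L$ and $\max|H_{ij}|\le\eta$. Let $\xi\sim\mathcal N(0,\Omega)$ be independent of $s$. Then, as $\eta\to0$,
$$\pi_k(s,Hx)-\pi_k\big(s,H(\mu+Bs+\xi)\big)\to0,$$
uniformly in $k,x,H$ and the dimensions.

*Proof.* Take any sequence of instances with $\eta\to0$, and consider the vectors
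$$\big(s_{[k]},H_{[k]}(Bs+r)\big)\quad\text{and}\quad\big(s_{[k]},H_{[k]}(Bs+\xi)\big)$$
in $\mathbb R^4$. They have bounded second moments. Apply (3) with $h=H_{[k]}^{\mathsf T}b$ for fixed $b\in\mathbb R^2$. It shows that the difference of their characteristic functions tends to zero pointwise.

By tightness and Lévy's theorem, their bounded-Lipschitz distance tends to zero. The integrand defining $\pi_k$ is bounded and Lipschitz on $\{\pm1\}^2\times\mathbb R^2$, uniformly in the shift $H_{[k]}\mu$. ∎

**Proof of Theorem 1.** Note that $n=\|P\|_F^2\le L^2m$. Fix $\varepsilon>0$. Choose an odd trigonometric polynomial $g:\mathbb R\to[-1,1]$ with $\mathbb E(g(Z)-\operatorname{sgn}Z)^2\le\varepsilon^2$. A Fejér mean of a square wave of long period will do.

The map $x=g(Ps)$ belongs to some $\mathcal T_{L'}$ with $L'=L'(L,\varepsilon)$, and it has $\mu=0$. Below, $o(1)$ refers to $\eta\to0$. The central limit theorem gives
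$$\|\operatorname{sgn}(Ps)-x\|_*\le\varepsilon+o(1).$$

Let $\alpha=\mathbb Eg'(Z)=\mathbb EZg(Z)$. Since $D_jx_i=P_{ij}g'((Ps)_i)+O(P_{ij}^2)$, every row of $B-\alpha P$ has norm $o(1)$.

Let $\mathbf z\sim\mathcal N(0,I_m)$, and let $\Omega^g$ be the covariance of $g(P\mathbf z)-\alpha P\mathbf z$. Lindeberg replacement gives $\max_{i,j}|\Omega_{ij}-\Omega^g_{ij}|=o(1)$. Hermite expansion gives $|\Omega^g_{ij}|\le(PP^{\mathsf T})_{ij}^2$, so $\|\Omega^g\|_{\rm row}\le L^2$. With the row bound in Lemma 4, this yields $\|\Omega-\Omega^g\|_F^2=o(n)$. Therefore
$$\frac1K\sum_k\|H_{[k]}(\Omega-\Omega^g)H_{[k]}^{\mathsf T}\|\le\frac{L^2\|\Omega-\Omega^g\|_F}{\sqrt K}=o(1).$$
By Proposition 5, (S1) and (S2), we may replace $\operatorname{sgn}(Ps)$ by $\alpha Ps+\xi^g$, with independent $\xi^g\sim\mathcal N(0,\Omega^g)$. The average error is at most $C\varepsilon+o(1)$.

We have $|\alpha-\sqrt{2/\pi}|\le\varepsilon$. The residuals $g(P\mathbf z)-\alpha P\mathbf z$ and $\operatorname{sgn}(P\mathbf z)-\sqrt{2/\pi}P\mathbf z$ are within $\varepsilon$ in $\|\cdot\|_*$. By the arcsine law, the second has the covariance of $\xi$. A Gaussian pair with the same joint covariance as these residuals couples $\xi^g$ and $\xi$ within $\varepsilon$. Apply (S1), let $\eta\to0$, and then let $\varepsilon\to0$. ∎

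## 4. Reduction of an arbitrary threshold precoder

Let $\operatorname{clip}(t)=\max(-1,\min(t,1))$. The first lemma is a qualitative form of a margin result of O'Donnell and Servedio [13]. We include a proof, using Servedio's critical-index argument [14].

**Lemma 6.** For each $\varepsilon>0$ there is $\Lambda$, independent of $m$, with the following property. Every $f(s)=\operatorname{sgn}(\langle a,s\rangle+\theta)$ equals $\operatorname{clip}(\langle p,s\rangle+\theta')$ with probability at least $1-\varepsilon$, for some $\theta'$ and some $p$ with $|p|\le\Lambda$.

*Proof.* Order the weights so that $|a_1|\ge|a_2|\ge\cdots$, padding with zeros. Put $\tau_t^2=\sum_{j>t}a_j^2$. Choose $\delta\le1/3$ and an integer $q$ with $4\delta+2^{-q}\le\varepsilon$. Choose an integer $b$ with $(1-\delta^2)^{b/2}\le\delta^2$, and put $J=qb$.

*Case 1: some $t\le J$ has $\tau_t>0$ and $|a_{t+1}|\le\delta\tau_t$.* Scale so that $\tau_t=1$. Write the affine form as $h+R$, where $R=\sum_{j>t}a_js_j$. By Berry–Esseen and Chebyshev, outside an event of probability $3\delta+\delta^2$ we have $|h+R|>\delta$ and $|R|\le1/\delta$.

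Put $M=1+1/\delta$. We seek an affine function $h'$ on $\{\pm1\}^t$ such that

* $h'=h$ where $|h|\le M$;
* $h'\ge M$ where $h>M$;
* $h'\le-M$ where $h<-M$.

This linear system is feasible, since $h$ solves it. Its coefficients are $\pm1$, and its right-hand sides have modulus at most $M$. Cramer's rule on a minimal face gives a solution with coefficients at most $(t+1)!\,M$ in modulus. Outside the exceptional event, $f=\operatorname{clip}((h'+R)/\delta)$.

*Case 2: there is no such $t$.* Write the affine form as $h+R$, where $R=\sum_{j>J}a_js_j$. If $\tau_J=0$, then $f=\operatorname{sgn}h$.

Otherwise $\tau_{t+1}^2\le(1-\delta^2)\tau_t^2$ for $t\le J$. So $\tau_{t+b}\le\delta|a_{t+1}|$ whenever $t+b\le J$. The numbers $v_i=|a_{(i-1)b+1}|$, for $i\le q$, therefore satisfy $v_{i+1}\le v_i/3$ and $\tau_J\le\delta v_q$. Their $2^q$ signed sums are more than $v_q$ apart. Hence
$$\mathbb P(|h|\le v_q/2)\le2^{-q},\qquad\mathbb P(|R|\ge v_q/2)\le4\delta^2.$$
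Thus $f=\operatorname{sgn}h$ with probability at least $1-\varepsilon$.

There are finitely many threshold functions of $J$ variables. Each is the clip of an affine function, so one bound $\Lambda$ serves for all of them. ∎

Next we remove the large singular values of $P$ by conditioning on a noisy observation of them. Decompositions of this kind appear in [15,16]. We use Marton's inequality [17]: a law on $\{\pm1\}^m$ with relative entropy $\mathcal D$ from the uniform law can be coupled to it with expected Hamming distance at most $\sqrt{m\mathcal D/2}$.

**Proposition 7.** For each $\varepsilon>0$ there is $L$ with the following property. For $m\le n$ and every threshold precoder $x$, there are a coupling $(s,s',\Xi)$ and maps $x^\Xi\in\mathcal T_L$ such that $s$ and $s'$ are uniform, $s'$ is independent of $\Xi$, and
$$\|s-s'\|_*\le\varepsilon,\qquad\|x(s)-x^\Xi(s')\|_*\le5\varepsilon.$$

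*Proof.* Apply Lemma 6 to each coordinate, with $\varepsilon^2/4$ in place of $\varepsilon$. We obtain new $P,\theta$ with
$$\|x-\operatorname{clip}(Ps+\theta)\|_*\le\varepsilon,\qquad\|P\|_F^2\le\Lambda^2n.$$
Choose $1=L_0<L_1<\cdots$ so that $2\Lambda L_j^2/\sqrt{\varepsilon L_{j+1}}\le\varepsilon^2$. By pigeonhole, for some $j\le\Lambda^2/\varepsilon^2$ the singular values in $(L_j,L_{j+1}]$ have sum of squares at most $\varepsilon^2n$. Split the singular value decomposition accordingly as $P=P_{\rm lo}+P_{\rm mid}+P_{\rm hi}$.

Let $\Xi=P_{\rm hi}s+\varepsilon\mathbf z$, with independent $\mathbf z\sim\mathcal N(0,I_n)$. Let $\lambda_i$ be the singular values of $P_{\rm hi}$. The Gaussian maximum-entropy bound and $\log(1+t^2)\le t$ bound the mutual information:
$$I(s;\Xi)\le\frac12\sum_i\log\Big(1+\frac{\lambda_i^2}{\varepsilon^2}\Big)\le\frac{\sum_i\lambda_i}{2\varepsilon}\le\frac{\Lambda^2n}{2\varepsilon L_{j+1}}.$$
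Apply Marton's inequality conditionally on $\Xi$. It gives a uniform $s'$, independent of $\Xi$, with
$$\|s-s'\|_*^2\le\frac4n\sqrt{\frac{mI(s;\Xi)}2}\le\frac{\varepsilon^2}{L_j^2}.$$
Consequently,
$$\|Ps-P_{\rm lo}s'-\Xi\|_*\le\|P_{\rm lo}(s-s')\|_*+\|P_{\rm mid}s\|_*+\varepsilon\le3\varepsilon.$$
So $x(s)$ is within $4\varepsilon$ of $\operatorname{clip}(P_{\rm lo}s'+\Xi+\theta)$.

Each coordinate of $P_{\rm lo}s'$ lies in $[-M,M]$ with probability at least $1-L_j^2/M^2$. Extend $t\mapsto\operatorname{clip}(t+\Xi_i+\theta_i)$ from this interval, by reflection, to a $4M$-periodic 1-Lipschitz function. Its Fejér means take values in $[-1,1]$ and have coefficients of modulus at most $1$. They converge uniformly, at a rate depending only on $M$. Choose $M$ and then the degree large enough that the additional error is at most $\varepsilon$. This defines $x^\Xi$. ∎

## 5. Inequalities for one antenna and one user

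The next lemma extends the "$2/\pi$ theorem" of [18] to functions that may have large linear coefficients.

**Lemma 8.** Let $f:\{\pm1\}^m\to[-1,1]$ have mean $\mu$. Write $\mathbb E[fs]=b'+b''$, where $b'$ keeps the entries of modulus greater than $\delta$. Then $\|b'\|_1\le1/\delta$, and
$$Q:=\mu^2+|b'|^2+\frac\pi2|b''|^2\le1+C\delta$$
with an absolute constant $C$.

*Proof.* The first claim follows from $|b'|\le1$.

Let $p=\mathbb P(|Z|\le|t|)$. A square lies in its circumscribed disc, so $p^2\le1-e^{-t^2}$. By Cauchy–Schwarz,
$$\mathbb E|t+Z|=|t|\,p+\sqrt{2/\pi}\,e^{-t^2/2}\le\sqrt{t^2+2/\pi}.$$
The variable $\ell=\mu+\langle b',s\rangle$ is independent of $\langle b'',s\rangle$. By the Wasserstein form of Berry–Esseen, the latter is within $C\delta$ of $|b''|Z$ in $W_1$ distance. Hence
$$Q=\mathbb E\Big[f\cdot\Big(\ell+\frac\pi2\langle b'',s\rangle\Big)\Big]\le\mathbb E\sqrt{\ell^2+\frac\pi2|b''|^2}+C\delta\le\sqrt Q+C\delta.$$
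Now use $\sqrt Q\le(1+Q)/2$. ∎

The next proof uses the differentiation formula behind Csikós's work on unions of balls [19].

**Lemma 9.** Let $y=s_1c_1+s_2c_2+w$ in $\mathbb R^2$, with uniform signs and standard Gaussian noise. Any detector recovers both signs with probability at most $\Phi(|c_1|)\Phi(|c_2|)$.

*Proof.* By symmetry and continuity, assume that $c_1,c_2\ne0$ and that their angle $\vartheta$ lies in $(0,\pi/2]$. Let $v_1,\dots,v_4$ be the points $\pm c_1\pm c_2$, and let $\phi_2$ be the planar Gaussian density. The best success probability is $\frac14\int\max_a\phi_2(y-v_a)\,dy$.

Vary $\vartheta$ with $|c_1|,|c_2|$ fixed. The divergence theorem on each Voronoi cell shows that the derivative of the integral is
$$\sum_{a<b}m_{ab}\,\frac d{d\vartheta}|v_a-v_b|.$$
Here $m_{ab}\ge0$ is the integral of $\phi_2(y-v_a)$ along the common boundary of cells $a$ and $b$.

The four sides have constant length. For $\vartheta<\pi/2$, the cells of $\pm(c_1+c_2)$ do not meet: a point equidistant from these two is strictly closer to one of $\pm(c_1-c_2)$. The other diagonal grows with $\vartheta$. So the maximum occurs at $\vartheta=\pi/2$, where the success probability is the stated product. ∎

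Define
$$u(z)=\kappa z+\frac z{1+z}=\min_{t\in\mathbb R}\big[z(\kappa+t^2)+(1-t)^2\big],\qquad\Psi(u(z))=\Phi(\sqrt z)^2\quad(z\ge0).\tag{7}$$
The limit in Theorem 3 is $1-\Psi(\gamma)$.

**Lemma 10.** The function $\Psi$ is increasing and concave. Let $G,T$ be real $2\times2$ matrices, with $T$ symmetric. Let $o\in\mathbb R^2$ and $y=Gs+o+\xi$, where $s$ is uniform on $\{\pm1\}^2$ and $\xi\sim\mathcal N(0,T^2+\kappa I)$ is independent of $s$. Then
$$\mathbb P(\operatorname{sgn}y=s)\le\Psi\Big(\tfrac12\|G\|_F^2+\tfrac12\|I-T\|_F^2\Big).$$

*Proof.* *Concavity.* Put $a=\sqrt z$. Then $\Psi'(u(z))=\Phi(a)\phi(a)/(a\,u'(z))>0$, and
$$2z\frac d{dz}\log\Psi'(u(z))=\frac{a\phi(a)}{\Phi(a)}-z-1+\frac{4z}{(1+z)(1+\kappa(1+z)^2)}.$$
The first term is at most $2\phi(1)<1/2$. Since $\kappa(1+z)^2\ge2z$, the last term is at most $4z/(1+2z)\le z+1/2$. The sum is negative, so $\Psi$ is concave.

*A bound in terms of the rows of $G$.* Scale each coordinate to have unit noise variance, and let $\rho$ be the noise correlation. The signal parts become $a_1s_1+b_1s_2$ and $b_2s_1+a_2s_2$. Put $z_i=a_i^2+b_i^2$ and $p=\mathbb P(\operatorname{sgn}y=s)$. We claim that
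$$p\le\prod_{i=1}^2\Phi\Big(\sqrt{z_i/(1-\rho^2)}\Big).\tag{8}$$

Consider the observation $y'$ obtained by replacing $b_2$ with $\rho a_1$. Apply to it the detector
$$\hat s_1=\operatorname{sgn}y_1',\qquad\hat s_2=\operatorname{sgn}\big(y_2'+(b_2-\rho a_1)\hat s_1\big).$$
It recovers both signs exactly when $\operatorname{sgn}y=s$. After subtracting the offset and whitening, the two signal columns have squared lengths $a_1^2$ and $a_2^2+e_1$, where $e_1=(b_1-\rho a_2)^2/(1-\rho^2)$.

Put $e_2=(b_2-\rho a_1)^2/(1-\rho^2)$. Lemma 9 and the symmetric argument give
$$p\le\Phi(|a_1|)\,\Phi\Big(\sqrt{a_2^2+e_1}\Big),\qquad p\le\Phi\Big(\sqrt{a_1^2+e_2}\Big)\,\Phi(|a_2|).$$
Let $\lambda=b_2^2/(b_1^2+b_2^2)$, with $\lambda=1/2$ if $b_1=b_2=0$. Take the geometric mean of the two bounds with weights $\lambda$ and $1-\lambda$. Since $\log\Phi(\sqrt z)$ is concave,
$$p\le\Phi\Big(\sqrt{a_1^2+(1-\lambda)e_2}\Big)\,\Phi\Big(\sqrt{a_2^2+\lambda e_1}\Big).$$
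Cauchy–Schwarz gives
$$\lambda(b_1-\rho a_2)^2\le b_2^2+\rho^2a_2^2,\qquad(1-\lambda)(b_2-\rho a_1)^2\le b_1^2+\rho^2a_1^2.$$
This proves (8).

*Comparison with the matrix norms.* Let $T$ have diagonal entries $t_1,t_2$ and off-diagonal entry $\tau$. The original noise variances are $v_i=\kappa+\tau^2+t_i^2$, and the covariance is $\tau(t_1+t_2)$. Cauchy–Schwarz gives $v_1v_2\ge(\kappa+\tau^2)(t_1+t_2)^2$. Hence
$$R:=\frac{\rho^2}{1-\rho^2}\le\frac{\tau^2}\kappa.$$
Using (7),
$$\begin{aligned}\|G\|_F^2+\|I-T\|_F^2&=\sum_i\big[z_i(\kappa+t_i^2)+(1-t_i)^2+\tau^2(1+z_i)\big]\\&\ge\sum_i\big[u(z_i)+\kappa R(1+z_i)\big]\ \ge\ \sum_iu\big((1+R)z_i\big).\end{aligned}$$
The last step uses the concavity of $u$ and $zu'(z)\le\kappa z+1/4\le\kappa(1+z)$.

By (8) and the arithmetic–geometric mean inequality, $p\le\frac12\sum_i\Psi(u((1+R)z_i))$. Concavity and monotonicity of $\Psi$ finish the proof. ∎

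## 6. A converse for linear models

Call an i.i.d. channel *smooth* if $X=\psi(Z)$ with $\psi$ Lipschitz. Rayleigh fading is smooth. In this section the channel is smooth. The notation $o_P(1)$ denotes a bound that depends only on $H$ and the fixed parameters and tends to zero in probability.

Let $\hat H$ be obtained by truncating the singular values of $H$ at $3$. This is the Frobenius projection onto a convex set. So $\hat H$ is a $Cn^{-1/2}$-Lipschitz function of a standard Gaussian vector. Also $\mathbb P(\hat H=H)\to1$.

For a matrix with at most $n$ rows, put $\langle\!\langle M\rangle\!\rangle=n^{-1}\sum_i\max_j|M_{ij}|$. Then
$$|\langle S,M\rangle|\le n\|S\|_{\rm row}\langle\!\langle M\rangle\!\rangle,\qquad\langle\!\langle M\rangle\!\rangle\le\min\big(\|M\|,\|M\|_F/\sqrt n\big).\tag{9}$$
Let $\mathcal V_L$ be the set of symmetric block-diagonal $m\times m$ matrices with $2\times2$ blocks $V_k$ and spectrum in $[1/L,L]$. For $V\in\mathcal V_L$, define
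$$\beta=1-\frac1n\operatorname{tr}V(I+V)^{-1}\in[1-m/n,1],\qquad R_V=(\beta V^{-1}+HH^{\mathsf T})^{-1}.$$
We need estimates that hold even when $V$ is chosen after seeing $H$.

**Lemma 11.** Uniformly over $V\in\mathcal V_L$, each of
$$\Big\langle\!\Big\langle H^{\mathsf T}VH-\frac{\operatorname{tr}V}nI\Big\rangle\!\Big\rangle,\qquad\big\langle\!\big\langle R_V-\beta^{-1}V(I+V)^{-1}\big\rangle\!\big\rangle,\qquad\big\langle\!\big\langle H^{\mathsf T}R_V\big\rangle\!\big\rangle$$
is $o_P(1)$.

*Proof.* *Means for fixed $V$.* The rows of $H_{[k]}$ are $h^{\mathsf T}$ and $(Jh)^{\mathsf T}$. Here $J$ is a fixed orthogonal skew-symmetric matrix, and $h$ has independent centered entries of variance $1/n$. It follows that $\mathbb EH^{\mathsf T}VH=(\operatorname{tr}V/n)I$.

The matrix $H^{\mathsf T}R_V$ has bounded operator norm. By invariance under permutation of antennas, each entry of its mean is repeated $N$ times in its column. So these entries are $O(n^{-1/2})$.

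Put $W=V/\beta$, $Q=(I+H^{\mathsf T}WH)^{-1}$ and $q=\operatorname{tr}Q/n$. Let $\mathcal I$ be the set of rows of one or two users, and define $Q_{\mathcal I}$ by deleting those users. The Schur complement formula gives
$$(R_V)_{\mathcal I\mathcal I}=\big(W_{\mathcal I}^{-1}+H_{\mathcal I}Q_{\mathcal I}H_{\mathcal I}^{\mathsf T}\big)^{-1}.$$
The matrix $Q_{\mathcal I}$ is independent of $H_{\mathcal I}$. It satisfies $\|Q_{\mathcal I}\|\le1$, $\operatorname{tr}(Q_{\mathcal I}J)=0$ and $|\operatorname{tr}Q_{\mathcal I}-\operatorname{tr}Q|\le4$. The variance bound for quadratic forms therefore gives
$$H_{\mathcal I}Q_{\mathcal I}H_{\mathcal I}^{\mathsf T}=qI+O_{L^2}(n^{-1/2}).$$
Thus $R_V=(W^{-1}+qI)^{-1}+O_{L^2}(n^{-1/2})$ entrywise.

Substitute this in the identity $\operatorname{tr}Q=n-m+\operatorname{tr}(R_VW^{-1})$ to obtain
$$q+\frac1n\operatorname{tr}\,qW(I+qW)^{-1}=1+O_{L^2}(n^{-1/2}).$$
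As a function of $q\ge0$, the left side has derivative at least $1$, and it equals $1$ at $\beta$. Hence $q=\beta+O_{L^2}(n^{-1/2})$. So $\mathbb ER_V=\beta^{-1}V(I+V)^{-1}+O(n^{-1/2})$ entrywise.

*Uniformity.* Let $M_V$ be any of $H^{\mathsf T}VH$, $R_V$ and $H^{\mathsf T}R_V$, evaluated at $\hat H$. The truncation changes the entrywise means by $o(1)$, uniformly in $V$.

The map $\hat H\mapsto M_V$ is $C$-Lipschitz in Frobenius norm. Gaussian concentration for each entry gives
$$\mathbb E\langle\!\langle M_V-\mathbb EM_V\rangle\!\rangle\le C\sqrt{\log n/n}.$$
By (9), $\langle\!\langle M_V-\mathbb EM_V\rangle\!\rangle$ is a $C/n$-Lipschitz function of the Gaussian vector. It therefore exceeds its mean by $\varepsilon$ with probability at most $e^{-c\varepsilon^2n^2}$.

Finally, $M_V$ is Lipschitz in $V$ in operator norm, and $\mathcal V_L$ has an $\varepsilon$-net of size $e^{C(\varepsilon,L)n}$. A union bound completes the proof. ∎

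Inequality (11) below is a matrix-valued relative of the Tse–Hanly capacity constraint [20]. It also shows that a sparse part of the precoder cannot help, even when its power is not counted.

**Proposition 12.** Fix $L$. Consider all $o\in\mathbb R^m$ and all $n\times m$ matrices $B=S+U$ with
$$\|B\|\le L,\qquad\|S\|_{\rm row}\le L,\qquad\|U\|_F^2\le n.$$
Uniformly over these choices, the average success probability for $y=o+HBs+\sqrt\kappa\,w$ is at most $\Psi(\gamma)+o_P(1)$.

*Proof.* Work on the event $\|H\|\le3$. Fix $\delta>0$ and split $G=HB$ as $A+\Delta$. The matrix $A_{[k]}$ keeps user $k$'s own two columns of $G_{[k]}$, together with every column of length greater than $\delta$.

Since $\|G\|\le3L$, the matrix $A$ has bounded entries and at most $C(L,\delta)$ nonzero entries in each row and column. Also $\langle A,\Delta\rangle=0$. Put $\Gamma_k=\Delta_{[k]}\Delta_{[k]}^{\mathsf T}$, so that $\|\Gamma_k\|\le9L^2$.

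For $V\in\mathcal V_{L'}$ and any $m\times m$ matrix $Y$, minimizing the left side over $U$ shows that
$$\|U\|_F^2+\beta^{-1}\|V^{1/2}(HU-Y)\|_F^2\ge\langle Y,R_VY\rangle.\tag{10}$$
Take $M=(I+V^{-1})A$ and $Y=M-HS$. Then $HU-Y=\Delta-V^{-1}A$, so the left side of (10) equals
$$\|U\|_F^2+\beta^{-1}\Big(\sum_k\operatorname{tr}V_k\Gamma_k+\langle A,V^{-1}A\rangle\Big).$$
Since $R_V\succeq0$, the right side is at least
$$\langle MM^{\mathsf T},R_V\rangle-2\langle SM^{\mathsf T},H^{\mathsf T}R_V\rangle.$$
Both $MM^{\mathsf T}$ and $SM^{\mathsf T}$ have bounded row norm. By Lemma 11 and (9), the last expression equals $\beta^{-1}\langle A,(I+V^{-1})A\rangle+n\,o_P(1)$.

Multiply by $\beta$ and use $\beta\|U\|_F^2\le n-\operatorname{tr}V(I+V)^{-1}$. Uniformly in $V$,
$$\|A\|_F^2+\sum_k\operatorname{tr}\big[V_k(I+V_k)^{-1}-V_k\Gamma_k\big]\le n+n\,o_P(1).$$
For $g\ge0$,
$$\sup_{v>0}\Big[\frac v{1+v}-vg\Big]=\big(1-\min(\sqrt g,1)\big)^2.$$
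By Dini's theorem, the maxima over $[1/L',L']$ converge to this supremum uniformly for $g\in[0,9L^2]$. Choose each $V_k$ optimally in an eigenbasis of $\Gamma_k$, and let $L'\to\infty$ after $n\to\infty$. With $T_k=\min(\Gamma_k^{1/2},I)$, defined spectrally, we obtain
$$\sum_k\big(\|A_{[k]}\|_F^2+\|I-T_k\|_F^2\big)\le n+n\,o_P(1).\tag{11}$$

Now consider user $k$. The term $\Delta_{[k]}s$ is independent of $(s_{[k]},A_{[k]}s)$. By (S3), we may replace it by $\mathcal N(0,\Gamma_k)$ at cost $C(L)\delta$. Split this Gaussian into independent parts with covariances $T_k^2$ and $\Gamma_k-T_k^2$.

Condition on the second part and on the other users' symbols. They contribute only an offset. Lemma 10 then bounds the success probability by
$$\Psi\Big(\tfrac12\|A_{[k]}\|_F^2+\tfrac12\|I-T_k\|_F^2\Big)+C(L)\delta.$$
Average over $k$, using Jensen's inequality, (11) and $n/(2K)\to\gamma$. Since $\delta$ is arbitrary, the proposition follows. ∎

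## 7. Proofs of Theorem 3 and Corollary 2

### 7.1 The converse for smooth channels and $\sigma>0$

For $x\in\mathcal T_L$, let $\omega(x)=1-\|x\|_*^2\ge0$. We first show that, uniformly over $x\in\mathcal T_L$,
$$\bar\pi(s,Hx)\le\Psi(\gamma)+C_0\,\omega(x)+o_P(1),\tag{12}$$
where $C_0$ does not depend on $L$.

Since $\max|H_{ij}|=o_P(1)$, Proposition 5 lets us replace $x$ by $\mu+Bs+\xi$. Put $\bar d=\operatorname{tr}\Omega/n$ and $M_k=H_{[k]}\Omega H_{[k]}^{\mathsf T}-\bar dI$. Lemmas 4 and 11 give, uniformly over $V\in\mathcal V_3$,
$$\sum_k\operatorname{tr}V_kM_k=\Big\langle\Omega,\,H^{\mathsf T}VH-\frac{\operatorname{tr}V}nI\Big\rangle=n\,o_P(1).$$
Apply this with $V_k=2I+\operatorname{sgn}M_k$, where the sign is taken spectrally, and with $V_k=2I$. Subtracting gives $\sum_k\|M_k\|=n\,o_P(1)$. By (S2), it suffices to consider
$$y=H\mu+HBs+\sqrt{\sigma^2+\bar d}\;w.$$

Fix $\delta>0$. Write $B=S+U$, where $S$ keeps the entries of modulus greater than $\delta$. Put $p=\|U\|_F^2/n$. By orthogonality,
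$$\bar d+\omega(x)=1-\frac{|\mu|^2+\|S\|_F^2}n-p.$$
Lemma 8, applied to each antenna, gives $\|S\|_{\rm row}\le1/\delta$ and
$$\frac\pi2p\le1+C\delta,\qquad\bar d+\omega(x)\ge\Big(\frac\pi2-1\Big)p-C\delta.$$
Therefore
$$\nu:=\sigma^2+\bar d+\omega(x)+C(1+\sigma^2)\delta\ \ge\ \kappa p.$$
By (S2), raising the noise variance to $\nu$ changes $\bar\pi$ by at most $C_0(\omega(x)+\delta)$. Now multiply $y$ by $\sqrt{\kappa/\nu}$, which is at most $\sqrt\kappa/\sigma$. The noise variance becomes $\kappa$, and the rescaled $U$ satisfies $\|U\|_F^2\le n$. Proposition 12 applies. Since $\delta$ is arbitrary, (12) follows.

Let $x$ now be any threshold precoder. Fix $\varepsilon>0$ and apply Proposition 7. Since $x_i=\pm1$, we have $1-x_i^\Xi(s')^2\le2|x_i(s)-x_i^\Xi(s')|$. Hence $\mathbb E_\Xi\,\omega(x^\Xi)\le10\varepsilon$. By (S1) and (12),
$$\bar\pi(s,Hx)\le\mathbb E_\Xi\,\bar\pi(s',Hx^\Xi)+C\varepsilon\le\Psi(\gamma)+C'\varepsilon+o_P(1).$$
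The bound is uniform in $x$, and $C'$ does not depend on $\varepsilon$. This proves the lower bound in Theorem 3.

### 7.2 Corollary 2 for smooth channels and $\sigma>0$

In complex notation, $P=P_f=H^*F(HH^*)$, where $F(\lambda)=f(\sqrt\lambda)/\sqrt\lambda$. We claim that, uniformly over entries,
$$\begin{gathered}P=o_P(1),\qquad HH^*=I+o_P(1),\qquad PP^*=\gamma^{-1}\mathbb E[f^2]\,I+o_P(1),\\HP=\mathbb E[df]\,I+o_P(1),\qquad HP(HP)^*=\mathbb E[d^2f^2]\,I+o_P(1).\end{gathered}\tag{13}$$

Suppose first that $F$ is a polynomial, and evaluate these matrices at $\hat H$. By Gaussian concentration, all entries are within $o_P(1)$ of their means. The mean matrices have bounded operator norms and are invariant under permutations of users and antennas. So the entries of $\mathbb EP$, and the off-diagonal entries of the other means, tend to zero. The diagonal means are expected normalized traces, whose limits follow from the Marchenko–Pastur law.

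For continuous $F$, use uniform polynomial approximation. This is valid because, by Bai–Yin, the spectrum of $HH^*$ lies in a fixed compact subinterval of $(0,\infty)$ with probability tending to one. Thus (13) holds.

Return to real coordinates, and let $\bar P$ be $P$ with normalized rows. By (13), Theorem 1 applies to $(H,\bar P)$, and
$$\big\|\bar P-\sqrt{\gamma/\mathbb Ef^2}\,P\big\|=o_P(1).$$
The off-diagonal entries $\rho_{ij}$ of $\bar P\bar P^{\mathsf T}$ are uniformly $o_P(1)$, and $\sum_j\rho_{ij}^2\le\|\bar P\|^2$. Since $|\arcsin\rho-\rho|\le|\rho|^3$, the covariance of $\xi$ is $(1-2/\pi)I+o_P(1)$ in operator norm.

By (13) and (S3), the interference from other users is asymptotically Gaussian with scalar covariance. Each user therefore sees two independent real Gaussian channels, with gain and noise variance
$$\sqrt{\frac{2\gamma}{\pi\mathbb Ef^2}}\;\mathbb E[df]\qquad\text{and}\qquad\frac{2\gamma\operatorname{Var}[df]}{\pi\mathbb Ef^2}+1-\frac2\pi+\sigma^2.$$
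Their signal-to-noise ratio is $\mathrm{SNR}_f$, as required.

### 7.3 General channels and $\sigma=0$

*General $X$.* Write $X=\psi_0(Z)$ using the quantile transform. Choose a Lipschitz $\psi$ such that $\psi(Z)$ has mean $0$ and variance $1$, and $\mathbb E(\psi(Z)-\psi_0(Z))^2\le\varepsilon^2$. This couples $H$ to a smooth channel $H'$. Bai–Yin, applied to the difference, gives $\|H-H'\|\le3\varepsilon$ with probability tending to one.

By (S1), the average SEP changes by at most $C\varepsilon$, uniformly over all maps $x$. The converse therefore holds for $H$.

For the corollary, polynomial approximation shows that $\|P_f(H)-P_f(H')\|$ is arbitrarily small, with probability tending to one, when $\varepsilon$ is small. By (13), the coordinates of $P_f(H')s$ are asymptotically normal with variance $\mathbb Ef^2/\gamma>0$. So the two sign vectors are arbitrarily close in $\|\cdot\|_*$, and (S1) applies again.

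*Zero noise.* Fix $\delta>0$. For a fixed $x\in\{\pm1\}^n$, call user $k$ *marginal* if a coordinate of $H_{[k]}x$ lies in $[-t,t]$. These events are independent across users. By Berry–Esseen, each has probability at most $3t$ for large $n$.

The probability that some $x$ has at least $\delta K$ marginal users is at most $2^n2^K(3t)^{\delta K}$. This tends to zero if $t=t(\delta)$ is small enough. Outside that event, every precoder satisfies
$$\frac1K\sum_k\big|\mathrm{SEP}_k^{(\sigma)}-\mathrm{SEP}_k^{(0)}\big|\le\delta+2\Phi(-t/\sigma).$$
The limits in Corollary 2 and Theorem 3 are continuous at $\sigma=0$. Let $\sigma\to0$ and then $\delta\to0$. This proves Corollary 2 and the converse in full.

### 7.4 RZF attains the bound

Let $\rho=\kappa/\gamma$, $f(d)=d/(d^2+\rho)$ and $e=\mathbb E[d^2/(d^2+\rho)]$. Then $\mathbb E[df]=\mathbb E[(d^2+\rho)f^2]=e$, so $\mathrm{SNR}_f=e/(1-e)$.

The Marchenko–Pastur equation for $g=\mathbb E(d^2+\rho)^{-1}=(1-e)/\rho$ is
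$$\frac1g=\rho+1-\frac{1-\rho g}\gamma.$$
It rearranges to $\kappa e/(1-e)+e=\gamma$. Thus $\mathrm{SNR}_f$ solves (2). By Corollary 2, RZF attains $1-\Phi(\sqrt{z_*})^2$. This completes the proof of Theorem 3. ∎
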